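# Monoids in an arbitrary monoidal model category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hovey proved that the monoids in a cofibrantly generated symmetric monoidal model category with cofibrant unit have a homotopy category, invariant under monoidal Quillen equivalence. We remove all three hypotheses and identify the resulting homotopy theory. In every monoidal model category, strict monoids present the ∞-category of associative algebras in the underlying monoidal ∞-category. No smallness condition, monoid axiom, properness or functorial factorization is needed. We also treat modules and algebras over operads.

## 1. Introduction

Model categories are locally small and have small limits and colimits. Their factorizations need not be functorial. A *monoidal model category* $(\mathcal C,\otimes,S)$ is as in [Ho, Definition 1.2]. It is closed on both sides and satisfies the pushout-product axiom. It also satisfies the unit axiom: for a cofibrant replacement $q:E\to S$ (equivalently, for every one), $q\otimes X$ and $X\otimes q$ are weak equivalences whenever $X$ is cofibrant.

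For a category $\mathcal M$ with weak equivalences, $\gamma:\mathcal M\to\mathcal M_\infty$ denotes the ∞-categorical localization, formed in a larger universe. Its homotopy category is the ordinary localization $\operatorname{Ho}\mathcal M$. Weak equivalences and fibrations of monoids, modules and algebras are always defined on underlying objects.

### Previous results

Schwede and Shipley [SS] constructed a model structure on monoids, assuming cofibrant generation, smallness and the monoid axiom. Hovey [Ho, Theorems 3.3–3.6] dropped the monoid axiom. For $\mathcal C$ symmetric and cofibrantly generated with cofibrant unit, he obtained what is now called a semi-model structure. He deduced that the homotopy category of monoids is locally small and homotopy invariant.

Later work went in three directions.

* **Operads.** Spitzweck [Sp], Fresse [Fr] and White–Yau [WY1] extended the semi-model structure to algebras over Σ-cofibrant operads. White [Wh] treated commutative monoids.
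* **Comparison with ∞-categories.** Lurie [HA, Theorem 4.1.8.4] proved $\operatorname{Mon}(\mathcal C)_\infty\simeq\operatorname{Alg}(\mathcal C_\infty)$ for combinatorial $\mathcal C$, under further hypotheses that give a model structure on monoids. Pavlov–Scholbach [PS] proved operadic versions. White–Yau [WY2, §7] extended the comparison to semi-model categories of algebras over Σ-cofibrant operads.
* **Non-cofibrant units.** Muro [Mu2, Mu3] handled these by imposing stronger unit axioms. One of these axioms is also adopted in Arakawa's recent work [Ar].

These results on algebras all assume cofibrant generation. Transfer theorems that go beyond it, such as [GKR], use accessibility instead, and so still rely on a small object argument.

### New results

Following Muro [Mu2], call $X\in\mathcal C$ *pseudo-cofibrant* if $X\otimes-$ and $-\otimes X$ preserve cofibrations and trivial cofibrations. (Muro asks this only for cofibrations; in his setting the rest follows from the monoid axiom.) The unit and all cofibrant objects are pseudo-cofibrant.

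Let $T$ be the free monoid functor. A *cell map* is a transfinite composite of pushouts of maps $Tu$, with $u$ a cofibration of $\mathcal C$.

**Theorem A.** *Let $\mathcal C$ be any monoidal model category.*

1. *Let $A$ be a monoid whose underlying object is pseudo-cofibrant. Every homomorphism $A\to B$ factors as a cell map followed by a weak equivalence. Every cell map out of $A$ is a cofibration in $\mathcal C$. If it is also a weak equivalence, it has the left lifting property with respect to all fibrations of monoids.*
2. *The ∞-category $\mathcal C_\infty$ is monoidal, and the canonical functor*
$$\operatorname{Mon}(\mathcal C)_\infty\longrightarrow\operatorname{Alg}(\mathcal C_\infty)$$
*is an equivalence. In particular $\operatorname{Ho}\operatorname{Mon}(\mathcal C)$ is locally small, and a homomorphism becomes invertible in it exactly when it is a weak equivalence.*
3. *Every monoidal Quillen equivalence $\mathcal C\to\mathcal D$ induces an equivalence $\operatorname{Mon}(\mathcal C)_\infty\simeq\operatorname{Mon}(\mathcal D)_\infty$.*
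4. *If $R$ is a monoid with pseudo-cofibrant underlying object, then $(R\text{-}\mathrm{Mod})_\infty\simeq\operatorname{LMod}_R(\mathcal C_\infty)$.*

Section 7 defines a condition on one-coloured operads, which we call having *cofibrant layers*. It holds for Σ-cofibrant operads. It also holds for the operad of associative algebras over a pseudo-cofibrant commutative monoid, and for the commutative operad under White's strong commutative monoid axiom.

**Theorem B.** *Let $\mathcal C$ be any symmetric monoidal model category, and let $O$ be an operad with cofibrant layers. Then $\operatorname{Alg}_O(\mathcal C)_\infty$ is locally small, complete and cocomplete. It is monadic over $\mathcal C_\infty$, and the monad is given on cofibrant objects by*
$$K\longmapsto O\circ K=\coprod_{n\ge0}O(n)\otimes_{\Sigma_n}K^{\otimes n}.$$
*A map $O\to O'$ of such operads induces an equivalence on ∞-categories of algebras if and only if $O\circ K\to O'\circ K$ is a weak equivalence for all cofibrant $K$.*

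Corollary 7.4 deduces Hovey's invariance theorems for algebras over a commutative monoid in this generality.

There are three new ingredients. Lemmas 4.1 and 4.2 replace the small object argument and the retract argument. Lemma 3.1 shows that Muro's strong unit axiom [Mu2, Definition A.9] is automatic. The final comparison follows Lurie's Barr–Beck strategy.

Without cofibrant generation, I do not claim that the weak equivalence in A(1) can be chosen to be a fibration. The structure obtained on monoids is thus that of a cofibration category. With cofibrant generation one also gets Hovey's factorizations (Remark 4.5). Section 8 shows that a transferred model structure can fail to exist even for combinatorial $\mathcal C$.

## 2. Results used

Let $\mathcal M$ be a cocomplete category with classes of weak equivalences and cofibrations, both containing the isomorphisms. Assume that weak equivalences satisfy two-out-of-three, and that cofibrations are closed under pushouts, coproducts and transfinite composites. Write $\mathcal M_c$ for the full subcategory of cofibrant objects. Consider the following conditions.

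* **(C1)** The pushout of a trivial cofibration along a map between cofibrant objects is a trivial cofibration.
* **(C2)** Coproducts and transfinite composites of trivial cofibrations between cofibrant objects are trivial cofibrations.
* **(C3)** For every small category $I$, every map in $\mathcal M^I$ with levelwise cofibrant source factors as a levelwise cofibration followed by a levelwise weak equivalence.

Under these conditions the following hold. The references state the dual results.

* **(F1)** For every full subcategory $\mathcal M_c\subseteq\mathcal M'\subseteq\mathcal M$, the functors $(\mathcal M_c)_\infty\to\mathcal M'_\infty\to\mathcal M_\infty$ are equivalences [Ci, Theorem 7.5.18]. This needs only (C1) and the case $I=*$ of (C3).
* **(F2)** $\mathcal M_\infty$ has small colimits. On $\mathcal M_c$, the functor $\gamma$ preserves small coproducts and pushouts along cofibrations [Ci, Propositions 7.5.6 and 7.7.4].
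* **(F3)** $(\mathcal M^I)_\infty\to\operatorname{Fun}(I,\mathcal M_\infty)$ is an equivalence for every small category $I$ [Ci, Theorem 7.9.8].
* **(F4)** Every morphism of $\operatorname{Ho}\mathcal M_c$ has the form $\gamma(s)^{-1}\gamma(g)$, with $s$ a weak equivalence [Br, Theorem 1].

We also use the Barr–Beck–Lurie theorem in the following form [HA, Theorem 4.7.3.5, Proposition 4.7.3.14, Corollary 4.7.3.16].

* **(BB)** Let $U:\mathcal X\to\mathcal Z$ be a conservative right adjoint between ∞-categories. Suppose $\mathcal X$ has geometric realizations and $U$ preserves them. Then $U$ is monadic, and every object of $\mathcal X$ is a realization of free objects. A functor over $\mathcal Z$ between two such ∞-categories is an equivalence if and only if it induces an equivalence of monads.

## 3. Pseudo-cofibrant objects

Let $\mathcal P\subseteq\mathcal C$ be the full subcategory of pseudo-cofibrant objects. It is closed under tensor products and coproducts.

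If $X\in\mathcal P$ and $i:X\to Y$ is a cofibration, then $Y\in\mathcal P$. Indeed, $Y\otimes u$ is the composite of a pushout of $X\otimes u$ and the pushout product $i\square u$. The other side is similar.

Put $F=E\otimes-$ and $\varepsilon=q\otimes-:F\to\mathrm{id}$.

**Lemma 3.1.** *For $X\in\mathcal P$, the object $FX$ is cofibrant and $\varepsilon_X:FX\to X$ is a weak equivalence. The same holds for $X\otimes E\to X$.*

*Proof.* The functor $-\otimes X$ is left Quillen, so $FX$ is cofibrant.

By the unit axiom, the derived functor of $F$ is isomorphic to the identity. Hence $F$ is a Quillen equivalence. Let $G$ be its right adjoint, and let $\iota_Z:Z\to GZ$ be adjoint to $\varepsilon_Z$.

The map $\iota_Z$ is a weak equivalence when $Z$ is fibrant. To see this, take a cofibrant replacement $c:Z'\to Z$. The adjoint of $\iota_Zc$ is the weak equivalence $c\,\varepsilon_{Z'}$, so $\iota_Zc$ is a weak equivalence.

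Now take a fibrant replacement $r:X\to Z$. Factor $r\varepsilon_X$ as a weak equivalence $j:FX\to Y$ followed by a fibration $p:Y\to Z$. Let $j^\flat$ be adjoint to $j$, and consider
$$FX\xrightarrow{\ \varepsilon_X\ }X\xrightarrow{\ j^\flat\ }GY\xrightarrow{\ Gp\ }GZ .$$
The composite of the last two maps is $\iota_Zr$, which is a weak equivalence.

The composite of the first two is adjoint to $j\circ(E\otimes q\otimes X)$. The map $E\otimes q$ is a weak equivalence between cofibrant objects, so $-\otimes X$ sends it to a weak equivalence. Since $FX$ is cofibrant, $Y$ is fibrant and $F$ is a Quillen equivalence, $j^\flat\varepsilon_X$ is a weak equivalence.

By the two-out-of-six property, $\varepsilon_X$ is a weak equivalence. Reversing the tensor product gives the last statement. ∎

**Lemma 3.2.**

1. *The tensor product preserves weak equivalences between objects of $\mathcal P$.*
2. *A levelwise weak equivalence between $\omega$-chains of cofibrations in $\mathcal P$ induces a weak equivalence on colimits.*
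3. *The functor $\gamma:\mathcal P\to\mathcal C_\infty$ preserves coproducts, pushouts along cofibrations, and colimits of $\omega$-chains of cofibrations.*

*Proof.* Let $f$ be a weak equivalence in $\mathcal P$ and let $Y\in\mathcal P$. By Lemma 3.1, $Ff$ is a weak equivalence between cofibrant objects. So $F(f\otimes Y)\cong Ff\otimes Y$ is a weak equivalence, and hence so is $f\otimes Y$. The other side is similar.

For cofibrant objects, (2) and (3) are standard facts about homotopy colimits in a model category. In general, the colimits in question lie in $\mathcal P$, and $F$ preserves colimits and cofibrations. So $\varepsilon$ replaces each colimit diagram by a weakly equivalent one of the same kind consisting of cofibrant objects. ∎

By (F1), $\mathcal P_\infty\simeq\mathcal C_\infty$. By Lemma 3.2(1) and [HA, Proposition 4.1.7.4], $\mathcal C_\infty$ is a monoidal ∞-category and $\gamma:\mathcal P\to\mathcal C_\infty$ is a monoidal localization.

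Tensoring with an object of $\mathcal C_\infty$, on either side, is the derived functor of a left Quillen functor. It is therefore a left adjoint [Ci, Theorem 7.5.30], and so preserves colimits.

## 4. Transfer without small objects

Fix a cocomplete category $\mathcal A$ and an adjunction $T:\mathcal C\rightleftarrows\mathcal A:U$ in which $U$ preserves filtered colimits. Weak equivalences and fibrations in $\mathcal A$ are defined by applying $U$.

Given maps $u:K\to L$ and $K\to UA$, put
$$A[u]=A\amalg_{TK}TL .$$
When $u$ is a cofibration, call $A\to A[u]$ a *free extension*. A *cell map* is a transfinite composite of free extensions. It is *anodyne* if all the maps $u$ can be taken to be trivial cofibrations.

Both classes are closed under pushouts and transfinite composites, and hence under coproducts. By adjunction, anodyne maps lift against fibrations. A *cell object* is the target of a cell map from the initial object. We write $\mathcal A_c$ for the full subcategory of cell objects.

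Call $A$ *good* if $UA\in\mathcal P$ and the following holds. For every cell map $A\to B$ and every free extension $B\to B[u]$, the map $UB\to UB[u]$ is a cofibration, and it is trivial if $u$ is.

If $A$ is good and $A\to B$ is a cell map, then $UA\to UB$ is a cofibration and $B$ is good. If the map is anodyne, then $UA\to UB$ is a trivial cofibration. Throughout this section we assume:

* **(H1)** The initial object of $\mathcal A$ is good.

Thus all cell objects are good.

The first lemma uses the classical device of interleaving two telescopes. Its proof never has to factor a map through a stage of a colimit.

**Lemma 4.1.** *If $A$ is good, every map $A\to B$ factors as*
$$A=X_0\to X_1\to\cdots\to X_\omega=\operatorname{colim}_nX_n\longrightarrow B,$$
*where each $X_n\to X_{n+1}$ is a free extension along a cofibration between cofibrant objects, and $X_\omega\to B$ is a weak equivalence.*

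*Proof.* Choose a cofibrant replacement $K_0\to UX_0$. Suppose we have $X_n\to B$ and a weak equivalence $K_n\to UX_n$ with $K_n$ cofibrant. Factor the composite $K_n\to UB$ as
$$K_n\xrightarrow{\ u_n\ }L_n\xrightarrow{\ \sim\ }UB$$
with $u_n$ a cofibration. Put $X_{n+1}=X_n[u_n]$, with the induced map to $B$. Then factor the canonical map $L_n\to UX_{n+1}$ as a cofibration $L_n\to K_{n+1}$ followed by a weak equivalence $K_{n+1}\to UX_{n+1}$.

This gives a chain of cofibrations over $UB$,
$$K_0\to L_0\to K_1\to L_1\to\cdots .$$
Let $K_\omega$ be its colimit. The maps $K_n\to UX_n$ form a levelwise weak equivalence between chains of cofibrations in $\mathcal P$. By Lemma 3.2(2), $K_\omega\to UX_\omega$ is a weak equivalence.

Each $L_n\to L_{n+1}$ is a cofibration, and it is a weak equivalence by two-out-of-three over $UB$. Hence $L_0\to K_\omega$ is a trivial cofibration, and $K_\omega\to UB$ is a weak equivalence. Therefore $UX_\omega\to UB$ is a weak equivalence. ∎

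The usual retract argument factors a map first and lifts afterwards. The next proof alternates these two steps, one cell at a time.

**Lemma 4.2.** *Let $A$ be good, and let $i:A\to B$ be a cell map and a weak equivalence. Then $i$ is a retract, under $A$, of an anodyne map.*

*Proof.* Write $i$ as a continuous chain $(B_\beta)_{\beta\le\lambda}$ with $B_0=A$, $B_\lambda=B$ and $B_{\beta+1}=B_\beta[u_\beta]$, where $u_\beta:K_\beta\to L_\beta$ is a cofibration.

We construct a continuous chain $(X_\beta)_{\beta\le\lambda}$ of anodyne maps, together with compatible maps
$$B_\beta\xrightarrow{\ s_\beta\ }X_\beta\xrightarrow{\ p_\beta\ }B$$
whose composite is the structure map $B_\beta\to B$. Start with $X_0=A$, $s_0=\mathrm{id}$ and $p_0=i$. At limit ordinals take colimits.

Suppose stage $\beta$ is constructed. The map $A\to X_\beta$ is anodyne with good source, so it is a weak equivalence. Hence $p_\beta$ is a weak equivalence. We may therefore factor $Up_\beta$ as
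$$UX_\beta\xrightarrow{\ v\ }Y\xrightarrow{\ \pi\ }UB$$
with $v$ a trivial cofibration and $\pi$ a trivial fibration. Put $X_{\beta+1}=X_\beta[v]$, attached along the identity of $UX_\beta$. Let $p_{\beta+1}$ be induced by $p_\beta$ and $\pi$.

The maps
$$K_\beta\to UB_\beta\to UX_\beta\to Y\qquad\text{and}\qquad L_\beta\to UB$$
form a commutative square from $u_\beta$ to $\pi$. Choose a lift $L_\beta\to Y$. The composite $L_\beta\to Y\to UX_{\beta+1}$ agrees on $K_\beta$ with the map induced by $s_\beta$. Together they define $s_{\beta+1}:B_{\beta+1}\to X_{\beta+1}$.

The composite $p_{\beta+1}s_{\beta+1}$ agrees with the structure map on $B_\beta$ and on $L_\beta$, so it is the structure map. At the last stage, $p_\lambda s_\lambda=\mathrm{id}_B$. ∎

**Proposition 4.3.** *With the cell maps as cofibrations, $\mathcal A$ satisfies (C1)–(C3).*

*Proof.* By Lemma 4.2, the pushouts in (C1) and the coproducts in (C2) are retracts of anodyne maps with good source. They are therefore weak equivalences. The functor $U$ sends the transfinite composites in (C2) to transfinite composites of trivial cofibrations.

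For (C3), consider the product monoidal model category $\mathcal C^{\operatorname{Ob}I}$ and the adjunction
$$\mathcal C^{\operatorname{Ob}I}\rightleftarrows\mathcal A^I,\qquad (K_i)_i\longmapsto T\Big(\coprod_i I(i,-)\cdot K_i\Big).\tag{1}$$
Here a dot denotes a coproduct of copies indexed by a set.

A free extension along $(u_i)_i$, evaluated at $j\in I$, is a free extension along $\coprod_iI(i,j)\cdot u_i$. Hence cell maps for (1) are levelwise cell maps, and levelwise good diagrams are good. Lemma 4.1, applied to (1), gives (C3). ∎

Thus (F1)–(F4) apply to $\mathcal A$.

**Lemma 4.4.** *The functor $\gamma:\mathcal A_c\to\mathcal A_\infty$ preserves colimits of $\omega$-chains of cell maps.*

*Proof.* Call $X\to Y$ in $\mathcal A^\omega$ a cofibration if $X_0\to Y_0$ and all the maps $X_{n+1}\amalg_{X_n}Y_n\to Y_{n+1}$ are cell maps. These are the usual Reedy cofibrations. They are levelwise cell maps, so (C1) holds. Factorizations of maps with cofibrant source are built by induction on $n$, using Lemma 4.1.

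The cofibrant objects form the category $\mathcal S$ of chains of cell maps between cell objects. By (F1) and (F3), $\mathcal S_\infty\simeq\operatorname{Fun}(\omega,\mathcal A_\infty)$.

In the adjunction $\operatorname{colim}:\mathcal S\rightleftarrows\mathcal A_c:\operatorname{const}$, both functors preserve weak equivalences, by Lemma 3.2(2). The adjunction therefore descends to the localizations. There the right adjoint is the diagonal functor, so the unit is a colimit cone. ∎

**Remark 4.5.** Suppose $\mathcal C$ is cofibrantly generated. The functor $U$ sends cell maps with good source to cofibrations, and anodyne maps with good source to trivial cofibrations. So the small object argument applies to every map with good source, exactly as in [Ho, proof of Theorem 3.3]. This yields both of Hovey's functorial factorizations for such maps.

## 5. Monadicity

Call an augmented simplicial object of $\mathcal P$ *exact* if $\gamma$ sends it to a colimit diagram in $\mathcal C_\infty$. Let $\Delta[k]^+$ be the standard $k$-simplex, augmented by a point. It is split: prepending the vertex $0$ gives an extra degeneracy.

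**Lemma 5.1.**

1. *Split augmented simplicial objects of $\mathcal P$, including constant ones, are exact.*
2. *Exact objects are closed under coproducts, pushouts along levelwise cofibrations, and colimits of countable continuous chains of levelwise cofibrations.*
3. *Exact objects are closed under levelwise tensor products. If $f$ and $g$ are levelwise cofibrations between exact objects, then so is $f\square g$.*

*Proof.* Split augmented simplicial objects are colimit diagrams in every ∞-category [HTT, Lemma 6.1.3.16]. This gives (1).

Part (2) follows from Lemma 3.2(3), because colimits commute with colimits. At a countable limit ordinal, pass to a cofinal $\omega$-chain.

The first statement of (3) holds because the tensor product of $\mathcal C_\infty$ preserves colimits in each variable and $\Delta^{op}$ is sifted [HTT, Lemma 5.5.8.4]. The second follows from the first, from (2), and from the pushout-product axiom. ∎

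Call an augmented simplicial object of $\mathcal A$ *cellular* if it is obtained from the initial object by an $\omega$-chain of pushouts of maps
$$T\Big(\coprod_{k\ge0}\Delta[k]^+\cdot u_k\Big),\tag{2}$$
where the $u_k$ are cofibrations between cofibrant objects. By Lemma 5.1, the map inside the parentheses is a levelwise cofibration between exact objects. Our second hypothesis is:

* **(H2)** $UX$ is exact for every cellular $X$.

**Theorem 5.2.** *Assume (H1) and (H2). Then $U:\mathcal A_\infty\to\mathcal C_\infty$ is conservative and preserves geometric realizations. It has a left adjoint, which is given on cofibrant objects by $T$ with its usual unit. Consequently $U$ is monadic, and $\mathcal A_\infty$ is locally small, complete and cocomplete.*

*Proof.* By (F2), $\mathcal A_\infty$ is cocomplete.

*Conservativity.* By (F1) and (F4), it suffices to consider a morphism $\gamma(s)^{-1}\gamma(g)$. If $U$ inverts it, then $Ug$ is invertible in $\operatorname{Ho}\mathcal C$. So $Ug$, and hence $g$, is a weak equivalence.

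*The left adjoint.* The functor $T$ sends trivial cofibrations between cofibrant objects to anodyne maps between cell objects. By Ken Brown's lemma, it preserves weak equivalences between cofibrant objects. Hence $TF:\mathcal P\to\mathcal A_c$ and $U:\mathcal A_c\to\mathcal P$ both preserve weak equivalences. On the localizations define
$$\eta:\ \mathrm{id}\xrightarrow{\ \varepsilon^{-1}\ }F\longrightarrow UTF,\qquad c:\ TFU\xrightarrow{\ T\varepsilon\ }TU\longrightarrow\mathrm{id}.$$
Naturality and the triangle identities for $T\dashv U$ give
$$Uc\circ\eta U\simeq\mathrm{id}_U,\qquad c_{TFX}\circ TF\eta_X\simeq T(\varepsilon_{FX})\circ TF(\varepsilon_X)^{-1}.$$
Both are equivalences. So the maps between $\operatorname{Map}(TFX,A)$ and $\operatorname{Map}(X,UA)$ defined by $\eta$ and $c$ compose to equivalences in both orders. Thus $\eta$ is the unit of an adjunction. On cofibrant objects, $T\varepsilon$ identifies $TF$ with $T$ and $\eta$ with the usual unit.

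*Realizations.* By (F3), every simplicial object of $\mathcal A_\infty$ comes from a strict simplicial object $A_\bullet$. Apply Lemma 4.1 to the adjunction (1) with $I=\Delta^{op}$, and to the map from the initial object to $A_\bullet$. This gives a levelwise weak equivalence $X_\bullet\to A_\bullet$. Here $X_\bullet$ is built by an $\omega$-chain of pushouts of maps $T(\coprod_k\Delta[k]\cdot u_k)$, with the $u_k$ cofibrations between cofibrant objects.

Augment every simplicial object in this construction by its colimit in $\mathcal A$. This operation is a left Kan extension. It therefore preserves colimits and turns the attached maps into the maps (2). So $X_\bullet$ extends to a cellular object $X$.

The derived functor of $T$ is a left adjoint. Hence the source and target of (2) become colimit diagrams in $\mathcal A_\infty$. In every degree, including $-1$, the construction of $X$ uses only pushouts along cell maps between cell objects, and one $\omega$-chain of such maps. By (F2) and Lemma 4.4, $\gamma$ preserves these colimits. So $\gamma X$ is a colimit diagram.

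By (H2), $U\gamma X$ is also a colimit diagram. Thus $U$ preserves the realization of $A_\bullet$.

*Conclusion.* By (BB), $U$ is monadic. So $\mathcal A_\infty$ inherits small limits from $\mathcal C_\infty$. Every object is a realization of free objects. Hence every mapping space is a totalization of mapping spaces of $\mathcal C_\infty$, and is essentially small. ∎

## 6. Proof of Theorem A

Take $\mathcal A=\operatorname{Mon}(\mathcal C)$. The free monoid monad preserves filtered colimits and reflexive coequalizers. So $\mathcal A$ is cocomplete and $U$ preserves filtered colimits.

We use the filtration of Schwede and Shipley [SS, proof of Lemma 6.2]. For monoids in a cocomplete closed monoidal category, $UA\to UA[u]$ is the composite of an $\omega$-chain whose $n$-th map, for $n\ge1$, is a pushout of
$$(UA\otimes u)^{\square n}\otimes UA.\tag{3}$$
In this form the filtration does not use a symmetry. See also [Mu1] and [HA, proof of Proposition 4.1.8.3].

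**Part (1).** Suppose $UA\in\mathcal P$. If $u$ is a cofibration or a trivial cofibration, then so is (3), and hence so is $UA\to UA[u]$. By transfinite induction, every cell map $A\to B$ is a cofibration in $\mathcal C$, and $UB\in\mathcal P$. The same observation then applies to $B$, so $A$ is good.

In particular the initial monoid $S$ is good, which is (H1). Part (1) now follows from Lemmas 4.1 and 4.2.

**Part (2).** We check (H2). Apply the filtration in the category of augmented simplicial objects of $\mathcal C$, with the levelwise tensor product.

Suppose $UA$ is exact and $u$ is a levelwise cofibration between exact objects. By Lemma 5.1(3), each map (3) is a levelwise cofibration between exact objects. By Lemma 5.1(2), $UA[u]$ is exact. Start from the constant object $S$, apply this at each stage, and pass to the colimit. This gives (H2), so Theorem 5.2 applies.

The monoidal functor $\gamma:\mathcal P\to\mathcal C_\infty$ induces a functor $\operatorname{Mon}(\mathcal P)\to\operatorname{Alg}(\mathcal C_\infty)$ that inverts weak equivalences. By (F1), $\operatorname{Mon}(\mathcal P)_\infty\simeq\operatorname{Mon}(\mathcal C)_\infty$. This defines the canonical functor, as a functor over $\mathcal C_\infty$.

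The tensor product of $\mathcal C_\infty$ preserves colimits in each variable. Therefore $\operatorname{Alg}(\mathcal C_\infty)$ has realizations, and its forgetful functor preserves them and is conservative [HA, Proposition 3.2.3.1 and Lemma 3.2.2.6]. The forgetful functor has a left adjoint, given by $Z\mapsto\coprod_nZ^{\otimes n}$ [HA, Proposition 4.1.1.18].

At a cofibrant object $K$, the comparison of monads is the canonical map
$$\coprod_{n\ge0}(\gamma K)^{\otimes n}\longrightarrow\gamma\Big(\coprod_{n\ge0}K^{\otimes n}\Big).$$
It is an equivalence by Lemma 3.2(3). By (BB), the canonical functor is an equivalence.

Local smallness is part of Theorem 5.2. A homomorphism that becomes invertible in $\operatorname{Ho}\operatorname{Mon}(\mathcal C)$ becomes invertible in $\operatorname{Ho}\mathcal C$, and so is a weak equivalence.

**Part (3).** Let $\Phi:\mathcal C\to\mathcal D$ be a monoidal Quillen equivalence. By [Ho, Definition 2.6], this means that $\Phi$ is a strong monoidal left Quillen equivalence and $\Phi q$ is a weak equivalence.

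Let $\mathcal P'\subseteq\mathcal P$ consist of the objects $X$ with $\Phi X$ pseudo-cofibrant. It is a monoidal subcategory containing the cofibrant objects.

For $X\in\mathcal P'$, the map $\Phi\varepsilon_X\cong\Phi q\otimes\Phi X$ is a weak equivalence, by Lemma 3.1 in $\mathcal D$. Since $\Phi F$ preserves weak equivalences on $\mathcal P'$, so does $\Phi$.

Hence $\Phi$ induces a monoidal functor $\mathcal C_\infty\simeq\mathcal P'_\infty\to\mathcal D_\infty$. It is an equivalence because $\Phi$ is a Quillen equivalence. Now apply part (2). Cell monoids have underlying objects in $\mathcal P'$, so on them the resulting equivalence is given by $\Phi$.

**Part (4).** Take $\mathcal A=R\text{-}\mathrm{Mod}$ and $T=R\otimes-$. Then $UA\to UA[u]$ is a pushout of $R\otimes u$. This gives (H1), and (H2) follows from Lemma 5.1.

Cell modules have underlying objects in $\mathcal P$. So $\gamma$ induces a functor $\mathcal A_\infty\to\operatorname{LMod}_R(\mathcal C_\infty)$ over $\mathcal C_\infty$. The target satisfies the hypotheses of (BB), with monad $\gamma R\otimes-$ [HA, §§4.2.3–4.2.4]. The two monads agree because $\gamma$ is monoidal, so (BB) completes the proof. ∎

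## 7. Algebras over operads

Let $\mathcal C$ be symmetric and let $O$ be an operad in $\mathcal C$. The category $\mathcal A=\operatorname{Alg}_O(\mathcal C)$ is cocomplete, and $U$ preserves filtered colimits.

Consider a list $\mathbf u=(u_1,n_1;\dots;u_r,n_r)$ of maps $u_i$ and integers $n_i\ge1$, with $r\ge1$. Put $n=\sum n_i$ and $G=\prod\Sigma_{n_i}$. For $m\ge0$, define the $\Sigma_m$-equivariant map
$$O_m\langle\mathbf u\rangle=O(m+n)\otimes_G\big(u_1^{\square n_1}\square\cdots\square u_r^{\square n_r}\big).$$

**Definition 7.1.** The operad $O$ has *cofibrant layers* if $O(0)\in\mathcal P$ and, for every list $\mathbf u$ of cofibrations:

* $O_0\langle\mathbf u\rangle$ is a cofibration;
* it is trivial if some $u_i$ is trivial;
* it has cofibrant source if every $u_i$ has cofibrant source.

Conditions on such equivariant pushout products are central in [PS] and [WY1].

**Lemma 7.2.** *The operad $O$ has cofibrant layers in each of the following cases.*

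1. *$O(0)\in\mathcal P$, and each $O(n)$ with $n\ge1$ is either $\Sigma_n\cdot P_n$ with $P_n\in\mathcal P$, or projectively cofibrant. The latter means that $\emptyset\to O(n)$ lifts against all $\Sigma_n$-maps that are trivial fibrations in $\mathcal C$.*
2. *$O$ is the commutative operad, and $\mathcal C$ satisfies the strong commutative monoid axiom of [Wh]: for $n\geq1$, the map $u^{\square n}/\Sigma_n$ is a (trivial) cofibration whenever $u$ is.*

*Proof.* (1) Let $w$ be a $G$-map that is a (trivial) cofibration in $\mathcal C$. We claim that $O(n)\otimes_Gw$ is a (trivial) cofibration.

In the first case it is a coproduct of copies of $P_n\otimes w$. In the second case, let $p$ be a trivial fibration, or any fibration if $w$ is trivial. Lifting $O(n)\otimes_Gw$ against $p$ is equivalent to lifting $\emptyset\to O(n)$ equivariantly against the pullback-hom of $\Sigma_n\cdot_Gw$ and $p$. That map is a trivial fibration in $\mathcal C$, which proves the claim.

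Apply the claim to $w=u_1^{\square n_1}\square\cdots\square u_r^{\square n_r}$. When all $u_i$ have cofibrant source, so does $w$, and we also apply the claim to the map from $\emptyset$ to that source.

(2) Here $O_0\langle\mathbf u\rangle$ is the pushout product of the maps $u_i^{\square n_i}/\Sigma_{n_i}$. It suffices to check that $u^{\square n}/\Sigma_n$ has cofibrant source when the cofibration $u:K\to L$ does.

By the standard filtration of the punctured cube, this source is obtained from $K^{\otimes n}/\Sigma_n$ by pushouts of the maps
$$(K^{\otimes(n-j)}/\Sigma_{n-j})\otimes(u^{\square j}/\Sigma_j),\qquad 0<j<n.$$
Each $K^{\otimes j}/\Sigma_j$ with $j\ge1$ is cofibrant, by the axiom applied to $\emptyset\to K$. So the source is cofibrant. ∎

We recall the enveloping operad $O_A$ of an algebra $A$. It satisfies $O_A(0)=UA$, it equals $O$ when $A$ is initial, and it commutes with filtered colimits in $A$. Moreover, $O_A(m)\to O_{A[u]}(m)$ is the composite of an $\omega$-chain of $\Sigma_m$-equivariant pushouts of the maps
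$$O_A(m+n)\otimes_{\Sigma_n}u^{\square n},\qquad n\ge1.\tag{4}$$
This holds in any bicomplete closed symmetric monoidal category. See [WY1, Proposition 5.3.2], which builds on work of Elmendorf–Mandell and Harper. The next lemma holds in the same generality.

**Lemma 7.3.** *Let $A$ be obtained from the initial algebra by a transfinite composite of pushouts of maps $Tv$, with $v$ in a class $\mathcal U$. For every $m$ and every extension $A[u]$, the map $O_A(m)\to O_{A[u]}(m)$ is a transfinite composite of pushouts of maps $O_m\langle\mathbf u\rangle$ with $u_1=u$ and $u_2,\dots,u_r\in\mathcal U$. If $A$ is built in countably many steps, this composite is countable.*

*Proof.* We use induction on the length of the construction of $A$, for all $m$ and $u$ at once. By the inductive hypothesis and continuity, the map
$$f:O(m+n)\to O_A(m+n)$$
is a transfinite composite of pushouts of maps $O_{m+n}\langle\mathbf v\rangle$ with all entries of $\mathbf v$ in $\mathcal U$. When the length is zero, $f$ is the identity.

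The map (4) is the composite of a pushout of $O_m\langle u,n\rangle$ and the map $f\square_{\Sigma_n}u^{\square n}$. The operation $-\square_{\Sigma_n}u^{\square n}$ takes a transfinite composite of pushouts of given maps to a transfinite composite of pushouts of their images. It takes $O_{m+n}\langle\mathbf v\rangle$ to $O_m\langle u,n;\mathbf v\rangle$.

So each map (4) has the required form, and hence so does $O_A(m)\to O_{A[u]}(m)$. The last statement holds because countable sums of countable ordinals are countable. ∎

**Proof of Theorem B.** Lemma 7.3, with $m=0$ and $\mathcal U$ the class of cofibrations, gives (H1).

For (H2), work in augmented simplicial objects of $\mathcal C$, with the constant operad $O$. Let $\mathcal U$ consist of the maps $\Delta[k]^+\cdot u$, where $u$ is a cofibration between cofibrant objects. A cellular object $X$ is built from $\mathcal U$ in countably many steps.

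By Lemma 7.3, $UX$ is obtained from the constant object $O(0)$ by a countable composite of pushouts of maps $O_0\langle\mathbf v\rangle$, with $v_i=\Delta[k_i]^+\cdot u_i$ in $\mathcal U$. By Definition 7.1, these maps are levelwise cofibrations between levelwise cofibrant objects. They can be written as
$$O(n)\otimes_G(D\cdot w),\qquad D=\prod_i(\Delta[k_i]^+)^{n_i},\qquad w=u_1^{\square n_1}\square\cdots\square u_r^{\square n_r}.$$
The coordinatewise extra degeneracy of $D$ is $G$-equivariant. So the source and target of each such map are split, and hence exact. By Lemma 5.1(2), $UX$ is exact.

Theorem 5.2 now gives the first assertions. Restriction along $O\to O'$ preserves weak equivalences and commutes with $U$. On a cofibrant object $K$, the induced map of monads is $O\circ K\to O'\circ K$. So the last assertion follows from (BB). ∎

**Corollary 7.4.** *Let $\mathcal C$ be any symmetric monoidal model category, and let $R$ be a commutative monoid that is pseudo-cofibrant in $\mathcal C$.*

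1. *The homotopy category of associative $R$-algebras is locally small.*
2. *A weak equivalence $R\to R'$ of such commutative monoids induces an equivalence $(R'\text{-}\mathrm{Alg})_\infty\simeq(R\text{-}\mathrm{Alg})_\infty$.*
3. *Let $\Phi:\mathcal C\to\mathcal D$ be a symmetric monoidal Quillen equivalence with $\Phi R$ pseudo-cofibrant, as holds when $R$ is cofibrant or $R=S$. Then $\Phi$ induces an equivalence $(R\text{-}\mathrm{Alg})_\infty\simeq(\Phi R\text{-}\mathrm{Alg})_\infty$.*

*Proof.* Associative $R$-algebras are the algebras over an operad with $O(n)=\Sigma_n\cdot R$. This operad has cofibrant layers by Lemma 7.2(1). Its free algebra on $K$ is $R\otimes\coprod_nK^{\otimes n}$. So (1) and (2) follow from Theorem B and Lemma 3.2(1).

For (3), the functor $\Phi$ sends cell $R$-algebras to cell $\Phi R$-algebras. So the underlying objects of cell $R$-algebras lie in the category $\mathcal P'$ of Section 6, on which $\Phi$ preserves weak equivalences. The functor $\Phi$ commutes with the free and forgetful functors, and induces an equivalence $\mathcal C_\infty\simeq\mathcal D_\infty$. Now apply (BB). ∎

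## 8. A transferred model structure need not exist

**Proposition 8.1.** *There is a proper combinatorial symmetric monoidal model category with cofibrant unit in which the monoid axiom fails, and in which some monoid admits no weak equivalence to a fibrant monoid.*

*Proof.* Let $\mathcal C$ be the category of $\mathbb Z$-graded vector spaces over a field $k$, with the usual tensor product. Declare a map to be

* a weak equivalence if it is bijective in degree $0$;
* a cofibration if it is bijective in all negative degrees;
* a fibration if it is bijective in all positive degrees.

In each degree, one of the three classes consists of the isomorphisms and the other two consist of all maps. So this is a product of model structures. It is proper because weak equivalences are stable under all pushouts and pullbacks.

Write $k(i)$ for $k$ placed in degree $i$. The maps $0\to k(i)$ and $k(i)\to0$ with $i\ge0$ generate the cofibrations. Those with $i>0$ generate the trivial cofibrations. The unit $k(0)$ is cofibrant.

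Let $f$ and $g$ be cofibrations. We have $(f\square g)_d=\bigoplus_{i+j=d}f_i\square g_j$, and a summand is invertible whenever $f_i$ or $g_j$ is. For $d<0$, every summand is therefore invertible. For $d=0$, every summand except possibly $f_0\square g_0$ is invertible, and that one is invertible if $f$ or $g$ is trivial. This proves the pushout-product axiom.

Tensoring the trivial cofibration $0\to k(1)$ with $k(-1)$ gives $0\to k(0)$, which is not a weak equivalence. So the monoid axiom fails.

Finally, let $A=k[t,t^{-1}]$ with $t$ in degree $1$, and let $A\to B$ be a homomorphism with $B$ fibrant. Then $B_1=0$, so the invertible element $t$ maps to zero. Hence $B=0$. Since $A_0=k$, the map is not a weak equivalence. ∎

## References

* [Ar] K. Arakawa, *On the equivalence of two approaches to multiplicative homotopy theories*, arXiv:2603.23018.
* [Br] K. S. Brown, *Abstract homotopy theory and generalized sheaf cohomology*, Trans. Amer. Math. Soc. 186 (1973).
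* [Ci] D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.
* [Fr] B. Fresse, *Modules over Operads and Functors*, Lecture Notes in Math. 1967, Springer, 2009.
* [GKR] R. Garner, M. Kędziorek and E. Riehl, *Lifting accessible model structures*, J. Topol. 13 (2020).
* [HA] J. Lurie, *Higher Algebra*, September 2017 version.
* [HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
* [Ho] M. Hovey, *Monoidal model categories*, arXiv:math/9803002.
* [Mu1] F. Muro, *Homotopy theory of nonsymmetric operads*, Algebr. Geom. Topol. 11 (2011).
* [Mu2] F. Muro, *Homotopy theory of non-symmetric operads II: change of base category and left properness*, arXiv:1304.6641.
* [Mu3] F. Muro, *On the unit of a monoidal model category*, arXiv:1411.1349.
* [PS] D. Pavlov and J. Scholbach, *Admissibility and rectification of colored symmetric operads*, J. Topol. 11 (2018).
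* [SS] S. Schwede and B. Shipley, *Algebras and modules in monoidal model categories*, Proc. London Math. Soc. 80 (2000).
* [Sp] M. Spitzweck, *Operads, algebras and modules in general model categories*, arXiv:math/0101102.
* [Wh] D. White, *Model structures on commutative monoids in general model categories*, arXiv:1403.6759.
* [WY1] D. White and D. Yau, *Bousfield localization and algebras over colored operads*, Appl. Categ. Structures 26 (2018); arXiv:1503.06720.
* [WY2] D. White and D. Yau, *Smith ideals of operadic algebras in monoidal model categories*, arXiv:1703.05377.
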